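\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\newtheorem{lcor}[lthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spt}{\operatorname{spt}}

\title{Modularity and transcendence of mock theta functions modulo an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $q$-series which fails to be modular may become modular when its coefficients are reduced. This happens for the Eisenstein series $E_2$ modulo every integer, and for Ramanujan's mock theta function $f(q)$ modulo $4$. Much of what is known about the arithmetic of mock theta functions rests on congruences of this kind, or on sieving away the non-holomorphic part.

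Here, we determine all congruences between mock theta functions and modular forms. A mock theta function of weight $1/2$ or $3/2$ with integer coefficients is congruent modulo $m$ to a weakly holomorphic modular form, of any weight and level, if and only if $m$ divides the suitably normalized coefficients of its non-holomorphic part. Modulo every other prime, including $2$ and $3$, it is transcendental over the field of modular functions.

As an application, the modulus $4$ is best possible for $f(q)$, while Ramanujan's $\psi(q)$ and the generating functions of $\spt(n)$ and of the class numbers $H(8n+7)$ are transcendental over the modular functions in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Congruences between modular and non-modular $q$-series are an old theme. The best known case is that of
\[
E_2:=1-24\sum_{n\geq1}\sigma_1(n)q^n .
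\]
Although $E_2$ needs a non-holomorphic correction in order to transform as a modular form, it satisfies $E_2\equiv E_{\ell+1}\pmod{\ell}$ for every prime $\ell\geq5$, and it is an $\ell$-adic limit of modular forms for every prime $\ell$ \cite{SerreAntwerp,SD}.

A second example comes from partitions. Write $(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$, and consider Ramanujan's third order mock theta functions
\[
f(q):=\sum_{n\geq0}\frac{q^{n^2}}{(-q;q)_n^2},\qquad
\phi(q):=\sum_{n\geq0}\frac{q^{n^2}}{(-q^2;q^2)_n},\qquad
\psi(q):=\sum_{n\geq1}\frac{q^{n^2}}{(q;q^2)_n}.
\]
Since $(1+q^i)^2\equiv(1-q^i)^2\pmod 4$, we have
\begin{equation}\label{eq:fp}
f(q)\equiv\sum_{n\geq0}\frac{q^{n^2}}{(q;q)_n^2}=\sum_{n\geq0}p(n)q^n \pmod 4,
\end{equation}
and the right-hand side is essentially a modular form of weight $-1/2$. This congruence underlies Ono's work on the parity of $p(n)$ \cite{OnoParity}. One is led to ask which mock theta functions are congruent to modular forms, to which moduli, and whether any weaker algebraic relation with modular forms survives at the remaining primes. This paper answers these questions.

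Recall that a mock theta function is the holomorphic part of a harmonic Maass form whose shadow is a combination of unary theta series \cite{ZagierBourbaki,Zwegers}. Its non-holomorphic part is supported on finitely many square classes, and so it can be removed by passing to a suitable arithmetic progression. Modular methods of this kind have given strong restrictions on linear congruences; see Ahlgren and Kim \cite{AK}, Andersen \cite{Andersen}, and the recent classification of simple congruences by Wang \cite{Wang}.

The example which best shows how to see the non-holomorphic part itself is the generating function of the Hurwitz class numbers $H(n)$. By a theorem of Zagier \cite{Zagier75}, the function
\begin{equation}\label{eq:Zagier}
\sum_{n\geq0}H(n)q^n+\frac1{8\pi\sqrt v}+\frac1{4\sqrt\pi}\sum_{x\geq1}x\,\Gamma\left(-\tfrac12,4\pi x^2v\right)q^{-x^2}
\end{equation}
transforms with weight $3/2$, where $q:=e^{2\pi i\tau}$ and $v:=\operatorname{Im}\tau$. Its non-holomorphic terms are responsible for the second sum in the class number relation
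\begin{equation}\label{eq:HK}
\sum_{y\in\Z}H(4n-y^2)+\sum_{d\mid n}\min\left(d,\frac nd\right)=2\sigma_1(n).
\end{equation}
Many such identities have been obtained by holomorphic projection, in particular by Imamo\u{g}lu, Raum, and Richter \cite{IRR} and by Mertens \cite{Mertens}. Beckwith, Raum, and Richter \cite{BRR1,BRR2} used them to study congruences on progressions which meet the non-holomorphic part. They proved that if $\ell\geq5$ is prime, $-b$ is a square modulo $t$, and $H(tn+b)\equiv0\pmod\ell$ for all $n$, then $\ell$ divides $t$ and $b$. In the opposite direction, Mertens, Ono, and Rolen \cite{MOR} showed that certain mock modular forms become congruent to modular forms after one multiplies them by a theta function and applies $U$-operators.

To state our result, we need a normalization. For $\kappa\in\{1/2,3/2\}$, let
\[
W_\kappa(z):=\frac{\Gamma(1-\kappa,4\pi z)}{2\,|\Gamma(1-\kappa)|}.
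\]
If $F^+=\sum_n c^+(n)q^n$ is a mock theta function of weight $\kappa$ (see Definition~\ref{def:mock}), we write its completion as
\begin{equation}\label{eq:completion}
F=F^++\frac{c_0}{\sqrt v}+\sum_{n\geq1}c^-(n)\,W_\kappa(nv)\,q^{-n},
\end{equation}
where $c_0=0$ if $\kappa=1/2$. For instance, $c^-(x^2)=x$ in \eqref{eq:Zagier}. We write $j$ both for Klein's modular function and for its image in $\F_\ell((q))$.

\begin{lthm}\label{thm:main}
Let $F^+$ be a mock theta function of weight $\kappa\in\{1/2,3/2\}$ with integer coefficients.
\begin{enumerate}[label=\textup{\alph*.},ref=\alph*,itemsep=.6em]
\item\label{a} Every $c^-(n)$ is an integer. Conversely, if a mock theta function with complex coefficients has $c^-(n)\in\Z$ for all $n\geq1$, then it differs by a weakly holomorphic modular form from one with integer coefficients.
\item\label{b} For each positive integer $m$, the following are equivalent.
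\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $m\mid c^-(n)$ for all $n\geq1$.
\item The series $F^+$ is congruent modulo $m$ to a weakly holomorphic modular form of weight $\kappa$ with integer coefficients.
\item The series $F^+$ is congruent modulo $m$ to a weakly holomorphic modular form of some weight in $\frac12\Z$ with integer coefficients.
\end{enumerate}
\item\label{c} If $\ell$ is a prime which does not divide all of the $c^-(n)$, then the image of $F^+$ in $\F_\ell((q))$ is transcendental over $\F_\ell(j)$.
\end{enumerate}
\end{lthm}

\begin{remark}
No condition is placed on the poles of $F$ at the cusps, and $m$ and $\ell$ may share factors with the level. The reduction of any modular form is algebraic over $\F_\ell(j)$; see Lemma~\ref{lem:alg}. Thus a mock theta function is either modular modulo $\ell$, or satisfies no non-zero polynomial equation whose coefficients are modular forms modulo $\ell$. In contrast with $E_2$, a mock theta function with non-zero shadow is never an $\ell$-adic limit of modular forms with integer coefficients.
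\end{remark}

\begin{remark}
The level is allowed to grow in parts (\ref{a}) and (\ref{b}). At a fixed level, additional denominators can occur. Li and Schwagenscheidt \cite{LS} bounded these independently of the level, and for the forms attached to $k$-ranks, the least denominator and an optimal modulus of congruence are determined in \cite{kranks}.
\end{remark}

For some classical series, the theorem reads as follows. As usual, $\spt(n)$ denotes the total number of smallest parts in the partitions of $n$.

\begin{lcor}\label{cor:examples}
The following are true.
\begin{enumerate}[label=\textup{\alph*.},itemsep=.6em]
\item The series $q^{-1}f(q^{24})$ is congruent modulo $m$ to a weakly holomorphic modular form if and only if $m\mid4$. For $q^{-1}\phi(q^{24})$, the condition is that $m\mid2$. Both series are transcendental over $\F_\ell(j)$ for every odd prime $\ell$.
\item For every prime $\ell$, each of the series
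\[
q^{-1}\psi(q^{24}),\qquad \sum_{n\geq0}H(8n+7)q^{8n+7},\qquad \sum_{n\geq1}\spt(n)q^{24n-1}
\]
is transcendental over $\F_\ell(j)$.
\item Let $F^+$ be as in Theorem~\ref{thm:main}. If $c^+(n)\equiv0\pmod m$ for all $n\equiv b\pmod t$, then $c^-(n)\equiv0\pmod m$ for all positive $n\equiv-b\pmod t$.
\end{enumerate}
\end{lcor}

\begin{remark}
Applied to $12\sum_nH(n)q^n$, the last statement contains the theorem of Beckwith, Raum, and Richter quoted above. Indeed, it shows that $\ell$ divides both $x$ and $x+t$ whenever $x\geq1$ and $x^2\equiv-b\pmod t$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns one function at a time, although it applies to any integral linear combination of mock theta functions of the same weight. We do not determine the non-linear relations modulo $\ell$ among several of them.
\end{remark}

The proof compares two facts about the operator $U:=U_\ell$. A series which is algebraic over $\F_\ell(j)$ has only finitely many images under the powers of $U$. This is an analog of one half of Christol's theorem \cite{Christol}, which was applied to the transcendence of the Tate period in \cite{AT}. On the other hand, the images of the correction term in an identity such as \eqref{eq:HK} come arbitrarily close, $q$-adically, to a finite set without entering it.

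The paper is arranged as follows. Section~\ref{sec:prelim} contains the definitions and the finiteness statement just mentioned. In Section~\ref{sec:trans}, we derive a convolution identity for general mock theta functions and construct examples with integer coefficients. Section~\ref{sec:formula} gives a formula for the action of $U^k$ on the correction term. Theorem~\ref{thm:main} and Corollary~\ref{cor:examples} are proved in Section~\ref{sec:proof}. Appendix~\ref{app} carries out the argument directly for the relation \eqref{eq:HK}, and may be read first.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions of the modular objects}
We refer to \cite{BFOR} for background. Let $k\in\frac12\Z$. A function on the upper half-plane \emph{transforms with weight $k$} if, for some $N$ divisible by $4$, it transforms under $\Gamma_1(N)$ in the same way as $(\sum_{n\in\Z}q^{n^2})^{2k}$. We never need to keep track of $N$. Suppose that such a function has at most linear exponential growth at the cusps. It is a \emph{weakly holomorphic modular form} if it is holomorphic, and a \emph{harmonic Maass form} if it is annihilated by the weight $k$ hyperbolic Laplacian.

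Both classes are preserved by $F(\tau)\mapsto F(a\tau)$ for positive integers $a$, and by the sieving operators
\[
F|S_{b,t}:=\frac1t\sum_{h\bmod t}e^{-2\pi ibh/t}F\left(\tau+\frac ht\right),
\]
which retain the terms whose exponent is congruent to $b$ modulo $t$. For a fixed prime $\ell$, weakly holomorphic forms of a given weight are also preserved by
\[
U\colon\sum_nc(n)q^n\longmapsto\sum_nc(\ell n)q^n .
\]

From now on, $\kappa=\nu+\frac12$ with $\nu\in\{0,1\}$. We call $\chi\colon\Z\to\C$ \emph{admissible} if it is periodic and $\chi(-x)=(-1)^{\nu+1}\chi(x)$.

\begin{definition}\label{def:mock}
A {\bf mock theta function of weight $\kappa$} is the holomorphic part $F^+$ of a harmonic Maass form $F$ of weight $\kappa$ whose shadow $2iv^\kappa\overline{\partial F/\partial\overline\tau}$ is a finite sum of unary theta series $\sum_{x\in\Z}\chi(x)x^{1-\nu}q^{ax^2}$, where $a$ is a positive integer and $\chi$ is admissible.
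\end{definition}

We now make the non-holomorphic part explicit. For $x\neq0$, put
\[
\rho_0(x):=\sgn(x)W_{1/2}(x^2v),\qquad \rho_1(x):=|x|\,W_{3/2}(x^2v),
\]
and put $\rho_0(0):=0$ and $\rho_1(0):=1/(4\pi\sqrt v)$. With $\sgn(0):=0$, a change of variables and an integration by parts give, for all $x$,
\begin{equation}\label{eq:rho}
\rho_0(x)=\frac{\sgn(x)}2-2\sqrt v\int_0^xe^{-4\pi vz^2}\,dz,\qquad
\rho_1(x)=\frac{e^{-4\pi vx^2}}{4\pi\sqrt v}-x\rho_0(x).
\end{equation}
For admissible $\chi$, let
\[
R_\chi(\tau):=\frac12\sum_{x\in\Z}\chi(x)\rho_\nu(x)q^{-x^2}.
\]
This function is annihilated by the weight $\kappa$ Laplacian, and its shadow is a fixed non-zero multiple of $\sum_x\overline{\chi(x)}x^{1-\nu}q^{x^2}$. Square factors of $a$ may be absorbed into $\chi$ in Definition~\ref{def:mock}. Hence
\begin{equation}\label{eq:F}
F(\tau)=F^+(\tau)+\sum_{a\text{ squarefree}}R_{\chi_a}(a\tau),
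\end{equation}
where the $\chi_a$ are admissible and all but finitely many are zero. In the notation of \eqref{eq:completion},
\begin{equation}\label{eq:cminus}
c^-(ax^2)=x^\nu\chi_a(x)\qquad(x\geq1).
\end{equation}

\subsection{The Cartier operator}
Fix a prime $\ell$. We say that a series in $\Z((q))$ is \emph{algebraic modulo $\ell$} if its image in $\F_\ell((q))$ is algebraic over $\F_\ell(j)$.

\begin{lemma}\label{lem:alg}
The following are true.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every weakly holomorphic modular form with integer coefficients is algebraic modulo $\ell$.
\item If $A$ is algebraic modulo $\ell$ and $\ell\nmid t$, then so is $A|S_{b,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ has weight $0$, then the series $j^rG^s$ with $r,s\geq0$ are linearly dependent over $\C$, and hence over $\Q$. A relation with coprime integer coefficients remains non-trivial modulo $\ell$. It involves $G$, because $j$ is transcendental over $\F_\ell$. This proves (1) in weight $0$.

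Let $E:=E_{\ell-1}$ if $\ell\geq5$ and $E:=E_4$ otherwise, and let $w$ be the weight of $E$. Since $E\equiv1\pmod\ell$, we have $\Delta^{-w}\equiv E^{12}\Delta^{-w}\pmod\ell$, and so $\Delta$ is algebraic modulo $\ell$. For $G$ of weight $k$, the claim follows by considering $G^{24}\Delta^{-2k}$.

For (2), let $\zeta\in\overline{\F}_\ell$ satisfy $\zeta^t=1$. By (1), the series $j(\zeta q)=\sum_{h\bmod t}\zeta^h\,j|S_{h,t}$ is algebraic over $\F_\ell(j)$. The same is therefore true of $A(\zeta q)$. Modulo $\ell$, the series $A|S_{b,t}$ is a linear combination of the $A(\zeta q)$.
\end{proof}

Let $r\geq0$. Two Laurent series with rational coefficients are \emph{congruent modulo $\ell^r$} if all coefficients of their difference lie in $\ell^r\Z_{(\ell)}$. The series themselves need not be $\ell$-integral.

\begin{definition}
A series $A\in\Q((q))$ is {\bf $U$-finite modulo $\ell^r$} if the series $U^kA$, for $k\geq0$, lie in finitely many congruence classes modulo $\ell^r$.
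\end{definition}

Such series form an additive group. The next lemma follows the geometric proof of Christol's theorem, due to Speyer and developed by Bridy \cite{Bridy}. The point is that the differential $dq/q$ is algebraic over $\F_\ell(j)$, even though $q$ is not.

\begin{lemma}\label{lem:Cartier}
If $A\in\Z((q))$ is algebraic modulo $\ell$, then it is $U$-finite modulo $\ell$.
\end{lemma}

\begin{proof}
We work in $\F_\ell((q))$, and write $D:=q\,d/dq$. By Lemma~\ref{lem:alg}, the series $Dj=-E_4^2E_6/\Delta$ is algebraic over $\F_\ell(j)$. Thus $K:=\F_\ell(j,Dj,A)$ is the function field of a curve over $\F_\ell$. As $Dj\neq0$, the element $j$ is not an $\ell$th power, so every differential of $K$ can be written uniquely as
\[
\omega=\sum_{i=0}^{\ell-1}b_i^\ell j^i\,dj\qquad(b_i\in K).
\]
The Cartier operator is defined by $\mathcal C\omega:=b_{\ell-1}\,dj$.

We claim that the map $b\,dj\mapsto b\,Dj$ carries $\mathcal C$ to $U$. We have $U(b^\ell B)=b\,U(B)$ for all $b,B\in\F_\ell((q))$. If $i<\ell-1$, then $j^iDj=D(j^{i+1})/(i+1)$ is annihilated by $U$. Moreover, $U$ fixes $Dj/j$, as one sees by writing $j=q^{-1}\prod_{n\geq1}(1-q^n)^{e_n}$ with $e_n\in\Z$. Hence $U(j^{\ell-1}Dj)=Dj$, and the claim follows.

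It is a standard property of $\mathcal C$ that it creates no new poles and does not increase the order of a pole (see \cite{Bridy}). The iterates of $(A/Dj)\,dj$ therefore lie in a single Riemann--Roch space over $\F_\ell$, which is a finite set.
\end{proof}

For modular forms, the same is true modulo every power of $\ell$; compare \cite{SerreDiv}.

\begin{lemma}\label{lem:finite}
A weakly holomorphic modular form $G$ whose coefficients are rational with bounded denominators is $U$-finite modulo $\ell^r$ for every $r\geq0$.
\end{lemma}

\begin{proof}
We may assume that $G$ has integer coefficients. We use induction on $r$, the case $r=0$ being trivial. By Lemmas~\ref{lem:alg} and~\ref{lem:Cartier}, there are $k_1>k_2$ such that $G':=(U^{k_1}-U^{k_2})G/\ell$ has integer coefficients. This is again a weakly holomorphic form, so there are $k_3>k_4$ with $(U^{k_3}-U^{k_4})G'\equiv0\pmod{\ell^{r-1}}$. Hence $G$ is annihilated modulo $\ell^r$ by a monic polynomial in $U$. Its iterates then lie in a finitely generated $\Z/\ell^r\Z$-module.
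\end{proof}

\section{Transformations and convolution identities}\label{sec:trans}

\subsection{Transformations}
The functions below are completed indefinite theta series of the kind studied by Hirzebruch and Zagier \cite{HZ} and by Zwegers \cite{Zwegers}. Since the exact constants matter at the prime $2$, we include a proof. As in \cite{FK}, we integrate a Siegel theta function along a geodesic.

\begin{lemma}\label{lem:Phi}
Let $\alpha\colon\Z^2\to\C$ be periodic in both variables, and suppose that $\alpha(x,x)=0$ for all $x$. Then
\[
\Phi_\alpha(\tau):=\sum_{x,y\in\Z}\alpha(x,y)\left((y-x)^\nu\,\frac{\sgn(x)+\sgn(y-x)}2-y^\nu\rho_0(x)-\nu\rho_1(x)\right)q^{y^2-x^2}
\]
transforms with weight $\nu+1$ and has at most polynomial growth at the cusps.
\end{lemma}

\begin{proof}
Write $u:=y-x$ and $w:=y+x$. For $s\geq0$, put
\[
x_s:=\frac{we^{-s}-ue^s}2,\qquad y_s:=\frac{we^{-s}+ue^s}2,\qquad \gamma(s):=\sqrt v\,e^{-4\pi vx_s^2},
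\]
so that $y_s^2-x_s^2=y^2-x^2$ and $dx_s/ds=-y_s$. Consider
\[
\Theta(\tau,s):=\sum_{x,y\in\Z}\alpha(x,y)\left(y_s^{\nu+1}-\frac{\nu}{8\pi v}\right)\gamma(s)\,q^{y^2-x^2}.
\]
This is $\sqrt v$ times a linear combination of components of a Siegel theta function of signature $(1,1)$, attached to a polynomial of degree $(\nu+1,0)$. By \cite[Theorem~4.1]{Borcherds}, it has weight $\nu+1$ for a principal congruence subgroup which is independent of $s$. Being invariant under $\tau\mapsto\tau+1$, it transforms with weight $\nu+1$ in our sense.

On the support of $\alpha$ we have $|u|\geq1$, and
\[
\left|\gamma(s)q^{y^2-x^2}\right|=\sqrt v\,e^{-\pi v(u^2e^{2s}+w^2e^{-2s})}.
\]
We may therefore integrate $2e^{-\nu s}\Theta(\tau,s)$ term by term over $s\geq0$. Since $x_s\to-\sgn(u)\infty$ as $s\to\infty$, the first formula in \eqref{eq:rho} gives
\begin{equation}\label{eq:int0}
2\int_0^\infty y_s\gamma(s)\,ds=\frac{\sgn(x)+\sgn(u)}2-\rho_0(x).
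\end{equation}
For $\nu=1$, we use $y_s-x_s=ue^s$ and $\gamma'(s)=8\pi vx_sy_s\gamma(s)$ to write
\[
e^{-s}\left(y_s^2-\frac1{8\pi v}\right)\gamma(s)=uy_s\gamma(s)+\frac1{8\pi v}\frac d{ds}\left(e^{-s}\gamma(s)\right).
\]
By \eqref{eq:int0} and the second formula in \eqref{eq:rho}, twice the integral of this expression is
\[
u\,\frac{\sgn(x)+\sgn(u)}2-u\rho_0(x)-\frac{e^{-4\pi vx^2}}{4\pi\sqrt v}
=u\,\frac{\sgn(x)+\sgn(u)}2-y\rho_0(x)-\rho_1(x).
\]
In both cases, $\Phi_\alpha(\tau)=2\int_0^\infty e^{-\nu s}\Theta(\tau,s)\,ds$, which proves the transformation law.

The holomorphic terms of $\Phi_\alpha$ form a power series with polynomially bounded coefficients. The remaining terms are $O\big((1+|x|+|y|+v^{-1/2})e^{-2\pi v(x^2+y^2)}\big)$. Thus $\Phi_\alpha(\tau)=O(1+v^{-C})$ on the whole upper half-plane for some $C$, and the claim about the cusps follows.
\end{proof}

\subsection{Some consequences}
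For admissible $\chi$ and an even periodic function $g\colon\Z\to\Z$ with $g(0)=0$, we define
\begin{equation}\label{eq:Lambda}
\theta_g(\tau):=\sum_{y\geq1}g(y)q^{y^2},\qquad
\Lambda_{\chi,g}(\tau):=\frac14\sum_{\substack{x,y\in\Z\\ y>|x|}}\chi(|x|)\,g(y)\,(y-|x|)^\nu q^{y^2-x^2}.
\end{equation}
The first of these is a modular form of weight $1/2$. The next result is a version of the identities of \cite{IRR,Mertens} in which the growth at the cusps is unrestricted.

\begin{prp}\label{prp:conv}
Suppose that $\chi(x)g(x)=0$ for all $x$. Then $\Lambda_{\chi,g}-\theta_gR_\chi$ transforms with weight $\nu+1$ and has at most polynomial growth at the cusps. Consequently, if $A$ is a mock theta function of weight $\kappa$ with completion $A(\tau)+R_\chi(a\tau)$, then
\[
\theta_g(a\tau)A(\tau)+\Lambda_{\chi,g}(a\tau)
\]
is a weakly holomorphic modular form of weight $\nu+1$.
\end{prp}

\begin{proof}
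Apply Lemma~\ref{lem:Phi} with $\alpha(x,y)=\frac14\chi(x)g(y)$. On pairing $(x,y)$ with $(-x,-y)$, we see that the holomorphic terms add up to
\begin{equation}\label{eq:Lambda2}
\frac12\sum_{y>x>0}\chi(x)g(y)(y-x)^\nu q^{y^2-x^2}+\frac{\chi(0)}4\sum_{y\geq1}g(y)y^\nu q^{y^2}=\Lambda_{\chi,g}.
\end{equation}
If $\nu=1$, the terms containing $y\rho_0(x)$ cancel under $y\mapsto-y$. In both weights, the remaining terms add up to $-\theta_gR_\chi$. This proves the first statement. For the second, replace $\tau$ by $a\tau$ and add $\theta_g(a\tau)(A(\tau)+R_\chi(a\tau))$.
\end{proof}

\begin{example}
Let $A=\sum_nH(8n+7)q^{8n+7}=q^7+2q^{15}+3q^{23}+3q^{31}+\cdots$. By \eqref{eq:Zagier}, $\chi$ is the indicator function of the odd integers. If $g$ is the indicator function of $2+4\Z$, then
\[
\theta_gA+\Lambda_{\chi,g}=\tfrac12q^3+\tfrac32q^{11}+\tfrac52q^{19}+5q^{27}+6q^{35}+\cdots,
\]
which agrees with the expansion of the Eisenstein series $\frac18\sum_n\sigma_1(8n+3)q^{8n+3}$.
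\end{example}

We may also divide by $\theta_g$ to construct mock theta functions, as in \cite{MOR,Zwegers}.

\begin{prp}\label{prp:exist}
Let $\chi$ be admissible, and suppose that $x^\nu\chi(x)\in\Z$ for all $x\geq1$. Then there is a mock theta function of weight $\kappa$ with integer coefficients whose non-holomorphic part is $R_\chi$.
\end{prp}

\begin{proof}
We first reduce to the case in which $\chi$ is integer-valued. Only $\nu=1$ needs an argument. By periodicity, the values of $\chi$ have a common denominator $N$, and $\gcd(x,N)\chi(x)\in\Z$ for all $x\in\Z$. For $d\mid N$, let $\chi^{(d)}(z):=d\chi(dz)$ if $\gcd(dz,N)=d$, and $\chi^{(d)}(z):=0$ otherwise. These functions are admissible and integer-valued, and
\[
R_\chi(\tau)=\sum_{d\mid N}R_{\chi^{(d)}}(d^2\tau).
\]

Now let $\chi$ be integer-valued, and let $M$ be a period of $\chi$ divisible by $32$. By linearity, we may assume that $\chi$ is supported on the classes $\pm h\pmod M$ and that $\chi(h)=1$. Choose $b$ with
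\[
0<b<M/2,\qquad b\equiv h\pmod4,\qquad b\not\equiv\pm h\pmod M,
\]
and let $g$ be the indicator function of the classes $\pm b\pmod M$. Then $\theta_g=\sum_{y\equiv b\,(M)}q^{y^2}$ has leading coefficient $1$. By the Jacobi triple product, it has no zeros in the upper half-plane. Hence $1/\theta_g$ is a weakly holomorphic form of weight $-1/2$ with integer coefficients.

It now suffices to find $\alpha$ as in Lemma~\ref{lem:Phi} such that $\Phi_\alpha=B-\theta_gR_\chi$ with $B\in\Z[[q]]$, since $-\Phi_\alpha/\theta_g=-B/\theta_g+R_\chi$ is then the required harmonic Maass form.

If $\nu=1$, we take $\alpha=\frac14\chi(x)g(y)$, so that $B=\Lambda_{\chi,g}$. In \eqref{eq:Lambda2}, the factor $y-x$ is always even, and $4\mid y$ if $\chi(0)\neq0$. Thus $B$ has integer coefficients.

If $\nu=0$, we take for $\alpha$ the indicator function of the class of $(h,b)$ modulo $M$. The non-holomorphic terms of $\Phi_\alpha$ add up to
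\[
-\theta_g\sum_{x\equiv h\,(M)}\rho_0(x)q^{-x^2}=-\theta_gR_\chi .
\]
Since $\chi$ is odd, we have $h\not\equiv0\pmod M$. So neither $x$ nor $y-x$ vanishes on the support of $\alpha$, and the holomorphic terms have integer coefficients.
\end{proof}

\section{A formula for the iterates of the $U$-operator}\label{sec:formula}

In this section, we recover the values of $\chi$ from the behavior of $\Lambda_{\chi,g}$ under powers of $U$. Throughout, $\chi$ is admissible and has rational values. We fix distinct primes $\ell$ and $p$ and a positive integer $x_0$, and put
\begin{equation}\label{eq:g}
g(y):=\begin{cases}1&\text{if $p\mid y$ and $\ord_\ell(y)=\ord_\ell(x_0)$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
This function is even and periodic, and $g(0)=0$. We extend $\chi$ and $g$ by zero to $\frac12\Z$, and we write $e:=\ord_\ell(2x_0)$ and $L:=\ell^e$.

\begin{theorem}\label{thm:formula}
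Let $k>2e$, and put $T:=\ell^{k-2e}$. For positive integers $d$ and $h$, set
\begin{equation}\label{eq:xy}
x:=\frac{L(d-Th)}2,\qquad y:=\frac{L(d+Th)}2.
\end{equation}
Then $U^k\Lambda_{\chi,g}=\mathcal E_k+(-1)^\nu\mathcal D_k$, where
\[
\mathcal E_k:=\frac12\sum_{d,h\geq1}g(y)\chi(-x)(Ld)^\nu q^{dh},\qquad
\mathcal D_k:=\sum_{h\geq1}\sum_{d>Th}g(y)\,x^\nu\chi(x)\,q^{dh}.
\]
\end{theorem}

\begin{proof}
Consider a pair $(x,y)$ in \eqref{eq:Lambda} with $g(y)\neq0$ and $y^2-x^2=\ell^kn$. The positive integers $y+x$ and $y-x$ have a sum of $\ell$-adic valuation $e$ and a product divisible by $\ell^k$. Since $k>2e$, one of them has valuation exactly $e$, and the other is divisible by $\ell^{k-e}=LT$.

The summand in \eqref{eq:Lambda} is invariant under $x\mapsto-x$. At the cost of a factor of $2$, we may thus assume that $y+x=Ld$ and $y-x=LTh$ with $dh=n$. This is the substitution \eqref{eq:xy}. Conversely, any pair $(d,h)$ with $g(y)\neq0$ has $\ell\nmid d$ and arises in this way. Hence
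\[
U^k\Lambda_{\chi,g}=\frac12\sum_{d,h\geq1}g(y)\chi(|x|)(y-|x|)^\nu q^{dh}.
\]
The terms with $x\leq0$ agree with the corresponding terms of $\mathcal E_k$. If $x>0$, which means that $d>Th$, then the parity of $\chi$ gives
\[
\chi(x)(y-x)^\nu-\chi(-x)(y+x)^\nu=2(-1)^\nu x^\nu\chi(x).\qedhere
\]
\end{proof}

\begin{prp}\label{prp:key}
Let $a\geq1$ and $r\geq0$. If $\Lambda_{\chi,g}(a\tau)$ is $U$-finite modulo $\ell^r$, then
\[
x_0^\nu\chi(x_0)\in\ell^r\Z_{(\ell)}.
\]
\end{prp}

\begin{proof}
All congruences in this proof are modulo $\ell^r\Z_{(\ell)}$. The coefficient of $q^{an}$ in $U^k(\Lambda_{\chi,g}(a\tau))$ is the coefficient of $q^n$ in $U^k\Lambda_{\chi,g}$, so we may assume that $a=1$. Let $M$ be a common period of $\chi$ and $g$. After multiplying $M$ by a power of $\ell$, we may assume that the congruence class of $x^\nu\chi(x)$ also has period $M$.

The series $\mathcal E_k$ depends only on the residue of $T$ modulo $2M$. By Theorem~\ref{thm:formula} and the hypothesis, the $\mathcal D_k$ therefore lie in finitely many congruence classes. But $\mathcal D_k=O(q^T)$, so each non-zero class can occur for only finitely many $k$. We may thus fix $k>2e$ such that
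\begin{equation}\label{eq:Dzero}
\mathcal D_k\equiv0\qquad\text{and}\qquad T\geq M.
\end{equation}

Suppose that $x_0^\nu\chi(x_0)\not\equiv0$, and write $\beta(d,h):=g(y)x^\nu\chi(x)$ in the notation of \eqref{eq:xy}. Choose $h\geq1$ such that $p\mid x_0+LTh$, and let $d:=Th+2x_0/L$. Then $x=x_0$ and $y=x_0+LTh$, so that $g(y)=1$ and $\beta(d,h)\not\equiv0$.

There is consequently a least $h_1\geq1$ such that $\beta(d_1,h_1)\not\equiv0$ for some $d_1>Th_1$. The class of $\beta(d,h_1)$ has period $2M$ in $d$, and so we may take $d_1\leq Th_1+2M$. Then
\[
n:=d_1h_1\leq Th_1^2+2Mh_1<T(h_1+1)^2 .
\]
The terms of $\mathcal D_k$ with $h>h_1$ have exponents greater than $T(h_1+1)^2$, and those with $h<h_1$ are congruent to zero. The coefficient of $q^n$ in $\mathcal D_k$ is therefore congruent to $\beta(d_1,h_1)$. This contradicts \eqref{eq:Dzero}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

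We isolate one coefficient $c^-(n)$ by sieving, and then combine Propositions~\ref{prp:conv} and~\ref{prp:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F$ as in \eqref{eq:F}. Fix a prime $\ell$ and a positive integer $n_0=ax_0^2$, where $a$ is squarefree and $x_0\geq1$. Choose a prime $p\nmid\ell n_0$. For each squarefree $a'\neq a$ with $\chi_{a'}\neq0$, choose an odd prime, not dividing $\ell n_0$, modulo which $aa'$ is a quadratic non-residue. Let $t$ be the least common multiple of $p$ and these primes, and put
\[
A:=F^+|S_{-n_0,t}.
\]
Note that $\ell\nmid t$. For the values $a'$ above, the congruence $a'x^2\equiv n_0\pmod t$ has no solution. Hence $A$ is a mock theta function with integer coefficients and completion $A(\tau)+R_\chi(a\tau)$, where $\chi(x):=\chi_a(x)$ if $ax^2\equiv n_0\pmod t$ and $\chi(x):=0$ otherwise. In particular, $\chi$ vanishes on the multiples of $p$, and by \eqref{eq:cminus},
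\[
x_0^\nu\chi(x_0)=c^-(n_0).
\]
Let $g$ be given by \eqref{eq:g}. Then $\chi g=0$, and Proposition~\ref{prp:conv} shows that
\begin{equation}\label{eq:G}
G(\tau):=\theta_g(a\tau)A(\tau)+\Lambda_{\chi,g}(a\tau)
\end{equation}
is a weakly holomorphic modular form of integral weight.

We first show that $c^-(n_0)$ is rational. Let $\mu\colon\C\to\Q$ be any $\Q$-linear map with $\mu(1)=0$. The weakly holomorphic forms of a given integral weight on $\Gamma_1(N)$ are spanned by forms with rational coefficients; this follows from \cite[Theorem~3.52]{Shimura} after multiplication by a power of $\Delta$. Applying $\mu$ to each coefficient of $G$, we conclude that $\Lambda_{\mu\circ\chi,g}(a\tau)$ is weakly holomorphic. Its denominators are bounded, because $\mu\circ\chi$ is periodic. By Lemma~\ref{lem:finite} and Proposition~\ref{prp:key}, we have $\mu(c^-(n_0))\in\ell^r\Z_{(\ell)}$ for every $r$, and so $\mu(c^-(n_0))=0$. As $\mu$ was arbitrary, $c^-(n_0)\in\Q$.

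This holds for all $n_0$, so every $\chi_a$ has rational values. It follows that $G$ has rational coefficients with bounded denominators, and by Lemma~\ref{lem:finite} it is $U$-finite modulo every power of $\ell$. From \eqref{eq:G} and Proposition~\ref{prp:key}, we obtain for each $r\geq0$ the implication
\begin{equation}\label{eq:crit}
\theta_g(a\tau)A(\tau)\text{ is $U$-finite modulo }\ell^r\quad\Longrightarrow\quad c^-(n_0)\in\ell^r\Z_{(\ell)} .
\end{equation}
We now deduce the three parts of the theorem.

\smallskip
(\ref{a}) The series $\theta_g(a\tau)A(\tau)$ has integer coefficients, so the hypothesis of \eqref{eq:crit} holds for $r=0$. Hence $c^-(n_0)$ is $\ell$-integral for every $\ell$, and is an integer. For the converse, apply Proposition~\ref{prp:exist} to each $\chi_a$, replace $\tau$ by $a\tau$, and sum over $a$. The result has integer coefficients and the same non-holomorphic part as the given form.

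\smallskip
(\ref{b}) Assume (i). By part (\ref{a}), applied to $F^+/m$, there is a mock theta function $F_1^+$ with integer coefficients such that $F^+-mF_1^+$ is weakly holomorphic of weight $\kappa$. This gives (ii), and (ii) clearly implies (iii).

Now assume that $F^+\equiv B\pmod m$ with $B$ as in (iii), and let $\ell^r\mid m$. Then $\theta_g(a\tau)A(\tau)$ is congruent modulo $\ell^r$ to the weakly holomorphic form $\theta_g(a\tau)\cdot(B|S_{-n_0,t})(\tau)$. Lemma~\ref{lem:finite} and \eqref{eq:crit} show that $\ell^r\mid c^-(n_0)$, which proves (i).

\smallskip
(\ref{c}) Suppose that $F^+$ is algebraic modulo $\ell$. Since $\ell\nmid t$, Lemma~\ref{lem:alg} shows that $\theta_g(a\tau)A(\tau)$ is algebraic modulo $\ell$ as well. By Lemma~\ref{lem:Cartier} and \eqref{eq:crit}, we have $\ell\mid c^-(n_0)$ for every $n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
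The completions which we need are usually written as period integrals. They are put in the form \eqref{eq:completion} by means of
\begin{equation}\label{eq:period}
\int_{-\overline\tau}^{i\infty}\frac{e^{2\pi inz}}{(-i(z+\tau))^\kappa}\,dz=i(2\pi n)^{\kappa-1}\,\Gamma(1-\kappa,4\pi nv)\,q^{-n}\qquad(n>0).
\end{equation}

By Zwegers \cite{Zwegers01} and Bringmann and Ono \cite{BO}, the series $q^{-1}f(q^{24})$ is a mock theta function of weight $1/2$. Up to sign, its non-holomorphic part is
\[
2i\sqrt3\int_{-24\overline\tau}^{i\infty}\frac{\sum_{n\in\Z}\left(n+\frac16\right)e^{3\pi i(n+1/6)^2z}}{\sqrt{-i(z+24\tau)}}\,dz.
\]
By \eqref{eq:period}, we have $c^-(x^2)=\pm4$ when $\gcd(x,6)=1$, and the other $c^-(n)$ vanish. Watson's identities \cite{Watson}
\[
2\phi(-q)-f(q)=f(q)+4\psi(-q)=\frac{(q;q)_\infty^3}{(q^2;q^2)_\infty^2}
\]
then show that the non-zero $c^-(n)$ are $\pm2$ for $q^{-1}\phi(-q^{24})$ and $\pm1$ for $q^{-1}\psi(-q^{24})$. The operator $S_{-1,48}-S_{23,48}$ changes $-q^{24}$ into $q^{24}$, and affects only the signs of the $c^-(n)$. The claims about $f$, $\phi$, and $\psi$ now follow from Theorem~\ref{thm:main}.

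The numbers $H(8n+7)$ are integers, and by \eqref{eq:Zagier} their generating function has $c^-(1)=1$. Thus Theorem~\ref{thm:main}(\ref{c}) applies at every prime.

Next, let $\mathcal S:=\sum_n\spt(n)q^{24n-1}$ and $\mathcal P:=1/\eta(24\tau)$. By Bringmann \cite{Bringmann} (see also \cite{OnoSpt}), the series $\mathcal S-\frac1{12}E_2(24\tau)\mathcal P$ is a mock theta function of weight $3/2$. Up to sign, its non-holomorphic part is
\[
\frac{i}{4\sqrt2\,\pi}\int_{-\overline\tau}^{i\infty}\frac{\eta(24z)}{(-i(z+\tau))^{3/2}}\,dz,
\]
so that $c^-(1)=\pm1$. Adding the weakly holomorphic form $\frac1{12}\big(E_2(24\tau)-12\ell E_2(288\ell\tau)\big)\mathcal P$, we obtain the mock theta function $\mathcal S-\ell E_2(288\ell\tau)\mathcal P$. It has integer coefficients and is congruent to $\mathcal S$ modulo $\ell$, and Theorem~\ref{thm:main}(\ref{c}) applies to it.

Finally, the last statement of the corollary is the implication (iii)$\Rightarrow$(i) of Theorem~\ref{thm:main}(\ref{b}) for $F^+|S_{b,t}$, which is congruent to the zero form.
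\end{proof}

\appendix
\renewcommand{\thesection}{\Roman{section}}
\section{A direct proof for the class numbers}\label{app}

For primes $\ell\geq5$, the transcendence of $\mathcal H:=12\sum_nH(n)q^n$ can be read off from the classical relation \eqref{eq:HK}. Suppose that $\mathcal H$ were algebraic modulo $\ell$. By \eqref{eq:HK}, the series $\big(\mathcal H\cdot\sum_{y\in\Z}q^{y^2}\big)|S_{0,4}$ equals $-E_2(4\tau)-12\Lambda(4\tau)$, where
\[
\Lambda(\tau):=\sum_{d,h\geq1}\min(d,h)\,q^{dh}.
\]
Since $E_2\equiv E_{\ell+1}\pmod\ell$, Lemmas~\ref{lem:alg} and~\ref{lem:Cartier} would show that $\Lambda(4\tau)$, and hence $\Lambda(\tau)$, is $U$-finite modulo $\ell$.

Let $k\geq1$. A factorization of $\ell^kn$ contributes to $\Lambda$ modulo $\ell$ only if its smaller factor is prime to $\ell$. Therefore
\[
U^k\Lambda\equiv2\sum_{d,h\geq1}d\,q^{dh}-2\sum_{h\geq1}\sum_{d>\ell^kh}d\,q^{dh}\pmod\ell .
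\]
The first sum is independent of $k$, and the second begins with $q^{\ell^k+1}$ modulo $\ell$. The series $U^k\Lambda$ are thus pairwise incongruent, which is a contradiction.

\end{document}
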